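\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{ex}{Example}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\e}{\epsilon}
\newcommand{\be}{\bar{\epsilon}}
\newcommand{\Y}{\mathcal{Y}}

\title{Generalized geometry, T-duality and the Virasoro--Shapiro amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We ask how much of closed string theory is forced by the T-duality symmetry of generalized geometry. We allow arbitrary higher derivative corrections to the action of a generalized metric on $TM\oplus T^*M$, and require that the reduction on a circle be invariant under some correction of the Buscher rules. We prove to all orders that the four-point amplitude is determined by two cubic couplings and one constant in each odd order from the third onwards. These constants enter through the Virasoro--Shapiro factor, where they take the place of the odd zeta values. We also prove that when the two cubic couplings vanish, the amplitudes with any number of legs are bilinear in Yang--Mills amplitudes. No supersymmetry, worldsheet or positivity is assumed. The results apply in sufficiently large dimension, and in all dimensions $D>2$ when the action is given by a dimension independent formula.
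\end{abstract}
\tableofcontents

\section{Introduction}
Generalized geometry \cite{hit}, \cite{gual} replaces the tangent bundle by the Courant algebroid $TM\oplus T^*M$. Baraglia \cite{bar} placed it in the wider class of closed form Leibniz algebroids. He was motivated by the expectation that these are the structures behind string and M-theory compactifications, and he left the geometric structures on them for later work. For the two-derivative theory the expectation has been confirmed, since the supergravity action is the total scalar curvature of a generalized metric \cite{sie}, \cite{cscw}. But string theory adds an infinite series of corrections, and it is these which distinguish it from supergravity. This article concerns the extent to which the $O(n,n)$ symmetry of generalized geometry determines the series.\\

The symmetry is T-duality. It is expected to hold to all orders \cite{sen}, provided that the Buscher rules are themselves corrected \cite{km}. There is evidence that it is very restrictive. The first correction belongs to a two-parameter family \cite{mn}. Garousi \cite{gar} found by computer that T-duality fixes the third order correction of the type II string up to a constant, and proposed it as a principle for finding the higher orders; see also \cite{wul}, \cite{ghs}. These results are obtained one order at a time and the calculations grow quickly: the third order calculation in \cite{pag} involves more than a quarter of a million equations. Moreover the known manifestly covariant formalisms meet obstructions \cite{hz}, \cite{hw}, \cite{hkw}. We therefore use no such formalism, and allow any local correction of the Buscher rules.\\

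Our main result, Theorem \ref{main}, holds to all orders. The four-point amplitude of a T-duality invariant action is a fixed expression, depending only on two cubic couplings $\lambda,\bar\lambda$, multiplied by
\begin{equation}\label{uform}
U(s,t,u)=\exp\Big(\sum_{j=3,5,7,\dots}c_j\,\alpha^j\,(s^j+t^j+u^j)\Big)
\end{equation}
for some constants $c_j$. When $\lambda=\bar\lambda=0$ the fixed expression is the supergravity amplitude. String theory has $c_j=2\zeta(j)/j$, so T-duality accounts for the whole of its four-point amplitude apart from $\lambda,\bar\lambda$ and the numerical values of the $\zeta(j)$. Our second result, Theorem \ref{double}, concerns any number of legs. It shows that T-duality forces the double copy structure which Kawai, Lewellen and Tye \cite{klt} derived from the worldsheet.\\

The closest earlier work on amplitudes is that of Chen, Elvang and Herderschee \cite{ceh}. They assume double copy relations for a system of scalar amplitudes and arrive at the form (\ref{uform}) order by order from factorization at six points. Related six-point constraints for supersymmetric gauge theory appear in \cite{ehm}. Here the double copy relations are derived from T-duality and the six-point constraint is solved in closed form. We borrow several ideas. The separation of left and right indices is familiar from double field theory \cite{sie}, \cite{hohm}. Proposition \ref{soft} adapts Weinberg's soft graviton argument \cite{wei}. Extracting scalar amplitudes by differentiating in the polarizations is due to Cheung, Shen and Wen \cite{csw}, and Proposition \ref{inj} is in the spirit of the uniqueness theorems of \cite{art}. The relation between amplitudes and twisted cohomology is developed in \cite{miz}.\\

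Section \ref{examples} reviews the motivating examples. In Section \ref{actions} we define T-duality invariant actions and show that their amplitudes have no contractions between the two halves of the generalized tangent bundle. In Section \ref{chiral} we use this to let a momentum tend to zero in one half only, which gives a new identity for the other half. Section \ref{twisted} shows that the identity turns an amplitude into a bilinear form on a twisted cohomology group, and proves Theorem \ref{double}. Theorem \ref{main} is proved in Section \ref{four}. In Section \ref{strings} we return to string theory and say what remains open.

\section{Motivating examples}\label{examples}

\subsection{Generalized metrics and the Buscher rules}
Let $M$ have dimension $D$ and give $E=TM\oplus T^*M$ its split signature pairing and Dorfman bracket. By a {\em generalized metric} we mean an orthogonal decomposition $E=V_+\oplus V_-$ into definite subbundles, together with a positive density. This amounts to a metric $g$, a $2$-form $B$ and a function $\phi$, the density being $e^{-2\phi}{\rm vol}_g$. With $H=dB$, the supergravity action is
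\begin{equation*}
S_0=\int\Big(R_g+4|d\phi|^2-\frac1{12}H_{abc}H^{abc}\Big)e^{-2\phi}\,{\rm vol}_g.
\end{equation*}
On $\mathbb{R}^D$, consider the sections of $E$ which are independent of $x^D$. Exchanging $\partial_D$ with $dx^D$ preserves their pairing and bracket \cite{cg}. The induced map $T_0$ on generalized metrics independent of $x^D$ is given by the Buscher rules \cite{bus}, and it preserves $S_0$.

The map $T_0$ fixes the flat generalized metric. A first order deformation of the flat decomposition is a tensor $e=\delta g+\delta B$ in $V_+\otimes V_-$, and $T_0$ acts on it by reflecting one of the two factors in the direction $x^D$. We take this to be the second factor.

\subsection{String corrections}
The tree level effective action of a closed string theory is a series $S_0+\alpha S_1+\alpha^2S_2+\cdots$, where $\alpha$ is a multiple of the inverse string tension. For the type II string the four-point amplitude is that of $S_0$ multiplied by the Virasoro--Shapiro factor
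\begin{equation}\label{vs}
\frac{\Gamma(1-\alpha s)\Gamma(1-\alpha t)\Gamma(1-\alpha u)}{\Gamma(1+\alpha s)\Gamma(1+\alpha t)\Gamma(1+\alpha u)}
=\exp\Big(\sum_{j=3,5,\dots}\frac{2\zeta(j)}{j}\alpha^j(s^j+t^j+u^j)\Big),
\end{equation}
where $s+t+u=0$. The same factor occurs for the bosonic and heterotic strings. Gauge invariance alone does not explain it: any symmetric series of the form $1+stu\,f(s,t,u)$ can be produced by adding quartic terms to $S_0$.

\section{T-duality invariant actions}\label{actions}
We expand around the flat generalized metric on $\mathbb{R}^D$ and complexify, so the signature plays no role.

\begin{defn}
An {\em effective action} is a formal series $S=S_0+\alpha S_1+\cdots$, where $S_j$ is a local functional of $(g,B,\phi)$ with $2j+2$ derivatives, invariant under translations and $O(D)$. We require $S$ to be invariant under diffeomorphisms and the transformations $B\mapsto B+d\xi$. These may be corrected by local terms of positive order in $\alpha$ which vanish at the flat metric, as in the Green--Schwarz mechanism.
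\end{defn}

\begin{defn}
An effective action is {\em T-duality invariant} if its reduction to fields independent of $x^D$ is preserved, up to a divergence, by a formal transformation $T=T_0+\alpha T_1+\cdots$. Here $T_j$ is any local expression with $2j$ derivatives which is covariant under translations and rotations of $\mathbb{R}^{D-1}$.
\end{defn}

\subsection{Tree amplitudes}
A gauge invariant quadratic functional with at least four derivatives is quadratic in the linearized field equations. So a local linear change of variables removes the quadratic parts of $S_1,S_2,\dots$ \cite{dr}. This preserves T-duality invariance and we assume it has been done.

Let $k\neq0$ be a null vector. The linearized solutions of momentum $k$, modulo gauge transformations, form the space $(k^\perp/k)\otimes(k^\perp/k)$. It is spanned by the {\em waves}
\begin{equation*}
e=\e\otimes\be\,\exp(k\cdot x),\qquad \phi=\tfrac14{\rm tr}\,e,\qquad \e,\be\in k^\perp.
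\end{equation*}
The tree amplitude $A_n$ is a function of $n$ waves, called {\em legs}, with $k_1+\dots+k_n=0$. Set
\begin{equation*}
s_{ij}=k_i\cdot k_j,\qquad k_I=\sum_{i\in I}k_i,\qquad s_I=\tfrac12k_I\cdot k_I.
\end{equation*}
A {\em channel} is a partition of the legs into sets $I,I^c$ with at least two elements each. Two channels are {\em compatible} if a part of one is disjoint from a part of the other. We use the following standard properties of tree amplitudes; see \cite{eh} for the first three and \cite{kos} for the last.
\begin{itemize}
\item[(A1)] $A_n$ is linear in each $\e_i$ and each $\be_i$, symmetric in the legs and $O(D)$-invariant. The coefficient of $\alpha^j$ has degree $2j+2$ in the momenta. It is a finite sum of terms, each a polynomial divided by the product of the $s_I$ over a set of distinct compatible channels.
\item[(A2)] $A_n$ vanishes if $\e_i=k_i$ or $\be_i=k_i$ for some $i$.
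\item[(A3)] The residue of $A_n$ along $s_I=0$ is, up to a fixed non-zero constant, the contraction of $A_{|I|+1}(I,*)$ with $A_{|I^c|+1}(*,I^c)$ over $(k_I^\perp/k_I)\otimes(k_I^\perp/k_I)$.
\item[(A4)] If a formal local change of variables fixes the flat solution and preserves an action, then the amplitudes are invariant under the induced map on waves. This applies to the reduced action, whose amplitudes are the $A_n$ with all momenta orthogonal to $\partial_D$.
\end{itemize}

\subsection{Separation of left and right}
By (A1), $A_n$ is a rational function of the $s_{ij}$ and a polynomial in
\begin{equation*}
x_{ij}=\e_i\cdot k_j,\quad y_{ij}=\e_i\cdot\e_j,\quad \bar x_{ij}=\be_i\cdot k_j,\quad \bar y_{ij}=\be_i\cdot\be_j\qquad(i\neq j)
\end{equation*}
and the mixed products $\e_i\cdot\be_j$. These are scalar products of $3n-1$ vectors. If $D\ge3n-1$ they are subject only to their evident symmetries and to momentum conservation, $\sum_js_{ij}=\sum_jx_{ij}=\sum_j\bar x_{ij}=0$.

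\begin{prop}\label{split}
If $S$ is T-duality invariant and $D\ge3n$, then $A_n$ is independent of the mixed products $\e_i\cdot\be_j$.
\begin{proof}
The linear part of $T$ preserves the quadratic action, so it acts on waves with $k\perp\partial_D$. The contribution of $T_j$ is equivariant under $SO(D-1,\mathbb{C})$ and homogeneous of degree $2j$ in $k$. This group contains elements which rescale $k$ and act trivially on $k^\perp/k$, so the contribution vanishes for $j>0$.

By (A4), $A_n$ is therefore unchanged when all the $\be_i$ are reflected in the direction $x^D$. This replaces $\e_i\cdot\be_j$ by $\e_i\cdot\be_j-2\e_i^D\be_j^D$ and fixes the other variables. As $D-1\ge3n-1$, the components $\e_i^D,\be_j^D$ can be prescribed independently of all the scalar products. Thus $A_n$ is invariant under translation of the matrix $(\e_i\cdot\be_j)$ by any matrix of rank one, and the result follows.
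\end{proof}
\end{prop}

From now on $S$ is T-duality invariant. We may then evaluate $A_n$ on {\em left data} $(k_i,\e_i)$ and {\em right data} $(\bar k_i,\be_i)$ which lie in two separate complex Euclidean spaces of any dimension. The two sets of momenta are related only by $k_i\cdot k_j=\bar k_i\cdot\bar k_j=s_{ij}$. One should think of them as the $V_+$ and $V_-$ components of a generalized momentum.

For $n=3$ all $s_{ij}$ vanish. The gauge invariant multilinear polynomials in the left data are spanned by
\begin{equation*}
Y=y_{12}x_{31}+y_{23}x_{12}+y_{31}x_{23},\qquad Z=x_{12}x_{23}x_{31}.
\end{equation*}
After multiplying $A_n$ by a constant of the form $\kappa_0\kappa_1^n$, we may assume that the constant in (A3) is $1$ and that
\begin{equation}\label{three}
A_3=Y\bar Y+\alpha(\lambda Z\bar Y+\bar\lambda Y\bar Z)+\alpha^2\lambda'Z\bar Z.
\end{equation}
This defines the cubic couplings $\lambda,\bar\lambda$. The constant $\lambda'$ will not be needed.

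\section{A chiral soft identity}\label{chiral}
We now let the right momentum of one leg tend to zero while its left momentum stays finite.

\begin{prop}\label{soft}
Let $n\ge4$ and $D\ge3n+3$. Let $q,v,k_i,\e_i$, for $1\le i\le n$, be vectors such that
\begin{equation*}
q\cdot q=q\cdot v=q\cdot k_i=k_i\cdot k_i=k_i\cdot\e_i=0,\qquad q+k_1+\dots+k_n=0,
\end{equation*}
and suppose that $s_I\neq0$ for every channel. Put
\begin{equation*}
\e_i'=(v\cdot k_i)\e_i+(v\cdot\e_i)q-(q\cdot\e_i)v-\lambda\alpha\,(v\cdot k_i)(q\cdot\e_i)q.
\end{equation*}
Then for any fixed right data with the same $s_{ij}$,
\begin{equation}\label{softeq}
\sum_{i=1}^nA_n(k_1,\e_1;\dots;k_i+q,\e_i';\dots;k_n,\e_n)=0.
\end{equation}
The same holds with left and right interchanged and $\bar\lambda$ in place of $\lambda$.
\begin{proof}
We evaluate $A_{n+1}$, with legs $0,1,\dots,n$, along a line in the space of its variables. Choose non-zero numbers $r_1,\dots,r_n$ with sum zero. Put $s_{0i}=\tau r_i$, and change the other $s_{ij}$ by multiples of $\tau$ so that $\sum_js_{ij}=0$ continues to hold. Give the $x_{ij},y_{ij}$ the constant values determined by the left data, with $k_0=q$ and $\e_0=v$. Give $\bar x_{ij},\bar y_{ij}$ for $i,j\neq0$ their prescribed values, and put
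\begin{equation*}
\bar x_{0i}=r_i,\qquad \bar x_{i0}=0,\qquad \bar y_{0i}=0.
\end{equation*}
For $\tau\neq0$ these are the scalar products obtained by setting $\be_0=\bar k_0/\tau$. Hence $A_{n+1}$ vanishes along the line, by (A2).

The only $s_I$ which vanish at $\tau=0$ are the $s_{0i}$, and no two of these channels are compatible. If $R_i$ is the value at $\tau=0$ of the residue along $s_{0i}=0$, then the coefficient of $\tau^{-1}$ gives $\sum_iR_i/r_i=0$.

We compute $R_i$ from (A3) and (\ref{three}). On the legs $(0,i,*)$ we have $Y=\e_*\cdot J_Y$ and $Z=\e_*\cdot J_Z$, where
\begin{equation*}
J_Y=(v\cdot k_i)\e_i+(v\cdot\e_i)q-(q\cdot\e_i)v,\qquad J_Z=-(v\cdot k_i)(q\cdot\e_i)q.
\end{equation*}
At $\tau=0$ the same formulas on the right give $\bar J_Y=r_i\be_i$ and $\bar J_Z=0$. Also $\bar k_0$ is orthogonal to all the $\bar k_j$ and $\be_j$. As $\e_i'=J_Y+\lambda\alpha J_Z$, it follows that $R_i/r_i$ is the $i$-th term of (\ref{softeq}).
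\end{proof}
\end{prop}

All terms of (\ref{softeq}) have the same $s_{ij}$. So it is a linear equation in the left variables over the field $\mathbb{F}=\mathbb{C}(s_{ij})((\alpha))$.

\begin{defn}
Let $\Y_n(\lambda)$ be the $\mathbb{F}$-vector space of polynomials in $x_{ij},y_{ij}$ which are linear in each $\e_i$, vanish when some $\e_i=k_i$, and satisfy (\ref{softeq}).
\end{defn}

Proposition \ref{soft} says that
\begin{equation}\label{tensor}
A_n\in\Y_n(\lambda)\otimes_{\mathbb{F}}\Y_n(\bar\lambda),
\end{equation}
where the second factor is written in the barred variables.

To study $\Y_n(\lambda)$ we put $m=n-1$ and eliminate $k_n$. The variables are then the $y_{ab}$, the $x_{aj}$ with $a,j\le m$, and the $x_{nj}$ with $j\le m$. The only relation left among them is $\sum_jx_{nj}=0$. For $a,j\le m$ write $\xi_{aj}=\partial/\partial x_{aj}$, with $\xi_{aa}=0$, and for all $a\neq b$ write $\eta_{ab}=\partial/\partial y_{ab}$.

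\begin{prop}\label{relations}
Let $P\in\Y_n(\lambda)$. For distinct $a,b,j\le m$ and any $i\le m$,
\begin{eqnarray}
(\xi_{aj}\xi_{bj}-\xi_{aj}\xi_{ba}-\xi_{bj}\xi_{ab})P&=&0,\label{r1}\\
(\xi_{ab}\xi_{ba}+\lambda\alpha\,\eta_{ab})P&=&0,\label{r2}\\
(\eta_{an}\xi_{ba}+\eta_{bn}\xi_{ab})P&=&0,\label{r3}\\
\Big(\sum_{l\le m}s_{il}\xi_{il}+\sum_{l\le n,\;l\neq i}x_{li}\eta_{il}\Big)P&=&0.\label{r4}
\end{eqnarray}
\begin{proof}
Equation (\ref{r4}) says that $P$ vanishes when $\e_i=k_i$. For the others we apply (\ref{softeq}) with $q\cdot\e_n=0$. Put
\begin{equation*}
\nu_a=q\cdot\e_a,\qquad\mu_a=v\cdot\e_a,\qquad\gamma_j=v\cdot k_j.
\end{equation*}
Since any symmetric matrix is a Gram matrix, the $\nu_a,\gamma_j$ with $a,j\le m$ and the $\mu_a$ with $a\le n$ are independent of each other and of the variables of $P$.

For $i\le m$, replacing $k_i$ by $k_i+q$ acts on $P$ as $\exp N_i$, where $N_i=\sum_{a\le m}\nu_a\xi_{ai}$. Replacing $\e_i$ by $\e_i'$ acts as $\gamma_i+L_i-\lambda\alpha\gamma_i\nu_i\sum_b\nu_b\eta_{ib}$, where
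\begin{equation*}
L_i=\sum_{b\neq i}(\mu_i\nu_b-\nu_i\mu_b)\eta_{ib}-\nu_i\sum_{j\le m}\gamma_j\xi_{ij}.
\end{equation*}
The term $i=n$ of (\ref{softeq}) has degree at most one in $\nu$. So the part of degree two is
\begin{equation*}
\sum_{i\le m}\Big(\tfrac12\gamma_iN_i^2+L_iN_i-\lambda\alpha\gamma_i\nu_i\sum_{b\neq i}\nu_b\eta_{ib}\Big)P=0.
\end{equation*}
The coefficients of $\gamma_j\nu_a\nu_b$, $\gamma_a\nu_a\nu_b$ and $\mu_n\nu_a\nu_b$ give (\ref{r1}), (\ref{r2}) and (\ref{r3}) respectively.
\end{proof}
\end{prop}

\section{Twisted cohomology}\label{twisted}
We picture a monomial as a graph on the legs. A factor $x_{aj}$ is an {\em arrow} $a\to j$ and a factor $y_{ab}$ is a {\em pair} $\{a,b\}$. By multilinearity, each leg either has one outgoing arrow or belongs to one pair. Let $[\Gamma]$ denote the coefficient in $P$ of a monomial $\Gamma$.

A rooted tree $T$ on $\{1,\dots,m\}$, with its edges directed towards the root $r$, determines a monomial and a rational function:
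\begin{equation*}
\Gamma_T=y_{rn}\prod_{a\to j}x_{aj},\qquad f_T=\prod_{a\to j}\frac1{z_a-z_j}.
\end{equation*}
Let $\Lambda^\bullet$ be the algebra generated by the forms $\omega_{ij}=d\log(z_i-z_j)$ on the space of $m$ distinct points of $\mathbb{C}$ modulo translations \cite{arn}. Fix a constant volume form ${\rm vol}$ on this space. The product of the $\omega_{ij}$ over the edges of a graph is zero if the graph has a cycle, and is a constant multiple of $f_T\,{\rm vol}$ for a tree $T$ on all $m$ points. We normalize ${\rm vol}$ so that the constants are $\pm1$. In particular the forms $f_T\,{\rm vol}$ span the top degree part $\Lambda^{m-1}$.

Extend scalars to $\mathbb{F}$ and define
\begin{equation*}
\Omega=\sum_{i<j\le m}s_{ij}\omega_{ij},\qquad H_n=\Lambda^{m-1}/(\Omega\wedge\Lambda^{m-2}).
\end{equation*}
The differential $d+\Omega$ is a twisted differential of the kind studied in \cite{bar}, the twisting form being a closed $1$-form. As $\sum_{i<j\le m}s_{ij}=0$, the form $\Omega$ descends to the moduli space $\mathcal{M}_{0,n}$, and $H_n$ is the top twisted cohomology of the logarithmic forms on $\mathcal{M}_{0,n}$. For generic weights this cohomology is concentrated in top degree \cite{yuz}, so
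\begin{equation}\label{dim}
\dim H_n=|\chi(\mathcal{M}_{0,n})|=(n-3)!.
\end{equation}

\subsection{The functional associated to an amplitude}

\begin{prop}\label{functional}
For $P\in\Y_n(\lambda)$ there is a unique linear functional $c_P$ on $\Lambda^{m-1}$ with $c_P(f_T\,{\rm vol})=[\Gamma_T]$ for all rooted trees $T$. It vanishes on $\Omega\wedge\Lambda^{m-2}$, so $c_P\in H_n^*$.
\begin{proof}
By (\ref{r3}), moving the root along an edge changes the sign of $[\Gamma_T]$. By (\ref{r1}), a tree with arrows $a\to j$ and $b\to j$ may be replaced by the sum of the two trees with $b\to a\to j$ and $a\to b\to j$. The functions $f_T$ obey both rules. The second rule increases the sum of the distances to the root, so the rules reduce any tree to a combination of chains rooted at $1$. The functions of these $(m-1)!$ chains are linearly independent, as one sees by taking iterated residues. Thus $c_P$ is well defined.

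Next we claim that reversing a directed cycle of length $\ell$ in a monomial multiplies its coefficient by $(-1)^\ell$. For $\ell=2$ the monomial is unchanged. For $\ell>2$, let $a\to b\to j$ be consecutive on the cycle. On $P$, equation (\ref{r1}) gives
\begin{equation}\label{shorten}
\xi_{ab}\xi_{bj}=\xi_{aj}(\xi_{bj}-\xi_{ba}),\qquad\xi_{jb}\xi_{ba}=-\xi_{ja}(\xi_{bj}-\xi_{ba}).
\end{equation}
The right hand sides involve cycles of length $\ell-1$ which are reverses of each other, so the claim follows by induction.

The space $\Lambda^{m-2}$ is spanned by the forms of forests with two components $T_I,T_J$, where $I\sqcup J=\{1,\dots,m\}$. The product of $\Omega$ with such a form is, up to sign,
\begin{equation}\label{exact}
f_{T_I}f_{T_J}\sum_{i\in I,\;j\in J}\frac{s_{ij}}{z_i-z_j}\,{\rm vol}.
\end{equation}
Choose a root of $T_J$ and pair it with $n$. For $i\in I$, direct $T_I$ towards $i$. This gives a monomial $M_i$ containing every polarization except $\e_i$. Its coefficient in (\ref{r4}) is
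\begin{equation}\label{coef}
\sum_{j\in J}s_{ij}[M_ix_{ij}]+\sum_{j\in I,\;j\neq i}s_{ij}[M_ix_{ij}]+\sum_{b\to i}[M_iy_{ib}/x_{bi}]=0.
\end{equation}
Choose signs $\chi(i)=\pm1$ which alternate along the edges of $T_I$. Multiply (\ref{coef}) by $\chi(i)$ and sum over $i\in I$.

In the third sum, each edge of $T_I$ contributes the same monomial at its two ends, so these terms cancel. In the second sum, $M_ix_{ij}$ and $M_jx_{ji}$ differ by the reversal of a cycle of some length $\ell$, and $\chi(i)\chi(j)=(-1)^{\ell-1}$. These terms cancel by the claim. Finally, $\chi(i)$ times the function of $T_I$ rooted at $i$ does not depend on $i$. So the first sum is $\pm c_P$ evaluated on (\ref{exact}), which must vanish.
\end{proof}
\end{prop}

\begin{prop}\label{inj}
The map $P\mapsto c_P$ from $\Y_n(\lambda)$ to $H_n^*$ is injective.
\begin{proof}
If $P$ is in the kernel, then its leading coefficient in $\alpha$ is in the kernel for $\lambda=0$. So suppose that $\lambda=0$, $c_P=0$ and $P\neq0$. By (\ref{r2}) no monomial of $P$ has a cycle of length two. By (\ref{shorten}) and induction, none has a cycle of any length.

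Write $P=P'+\sum_{j<m}x_{nj}Q_j$, where $n$ belongs to a pair in each monomial of $P'$. If $P'\neq0$ put $Q=P'$, and otherwise let $Q$ be one of the non-zero $Q_j$. In both cases $Q$ satisfies (\ref{r4}) with the term $l=n$ omitted. Let $Q_*$ be the part of $Q$ with the least number of pairs. Then
\begin{equation}\label{lowest}
\sum_{l\le m,\;l\neq i}x_{li}\eta_{il}Q_*=0\qquad(i\le m).
\end{equation}

Suppose a monomial of $Q_*$ has a pair $\{i,b\}$ with $i,b\le m$. The component of its graph containing this pair is a tree which does not contain $n$. We regard the pair as a marked edge, towards which all the arrows point. Replace the pair by an arrow $b\to i$ and take the coefficient of the resulting monomial in (\ref{lowest}). This shows that there is another arrow $b'\to i$, such that the graph with the pair $\{i,b'\}$ and the arrow $b\to i$ also occurs in $Q_*$. In other words, the marking can be moved through $i$ to a different edge of the same tree. We can then move it through $b'$, and so on. This gives an infinite walk without backtracking in a finite tree, which is impossible.

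So in a monomial of $Q_*$ any pair must contain $n$. If there were no pair, each of the legs $1,\dots,m$ would have an outgoing arrow and there would be a cycle. Hence $Q=P'$ and the monomial is some $\Gamma_T$. This contradicts $c_P=0$.
\end{proof}
\end{prop}

\subsection{The double copy}
We recall the Kawai--Lewellen--Tye formula for $S_0$ \cite{klt}, \cite{bcj}, \cite{chy}. The colour ordered Yang--Mills tree amplitudes span a space of dimension $(n-3)!$ over $\mathbb{C}(s_{ij})$. If $A^{\rm YM}_\pi$ is a basis, then the supergravity amplitude is $\sum\mathcal{S}_{\pi\rho}A^{\rm YM}_\pi\bar A^{\rm YM}_\rho$ for an invertible matrix $\mathcal{S}$ over $\mathbb{C}(s_{ij})$.

\begin{thm}\label{double}
Let $S$ be a T-duality invariant effective action, let $n\ge4$ and let $D\ge3n+3$. Then $A_n$ lies in $\Y_n(\lambda)\otimes\Y_n(\bar\lambda)$, and each factor has dimension at most $(n-3)!$. If $\lambda=\bar\lambda=0$, then
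\begin{equation*}
A_n=\sum_{\pi,\rho}C_{\pi\rho}\,A^{\rm YM}_\pi\bar A^{\rm YM}_\rho,
\end{equation*}
where the $C_{\pi\rho}$ are power series in $\alpha$ whose coefficients are rational functions of the $s_{ij}$ alone.
\begin{proof}
The first statement follows from (\ref{tensor}), (\ref{dim}) and Proposition \ref{inj}. Apply it to $S_0$. The supergravity amplitude is a tensor of rank $(n-3)!$ in $\Y_n(0)\otimes\Y_n(0)$, whose left factors span the space of Yang--Mills amplitudes. Hence the $A^{\rm YM}_\pi$ are a basis of $\Y_n(0)$, and the second statement follows.
\end{proof}
\end{thm}

\section{The four-point amplitude}\label{four}
Let $\beta_n(T,\bar T)$ be the coefficient in $A_n$ of $\Gamma_T\bar\Gamma_{\bar T}$, where $\bar\Gamma$ is formed from the barred variables. From (\ref{three}) we have $\beta_3=\pm1$. For $n\ge4$ and $D\ge 3n+3$, Proposition \ref{functional} shows that $\beta_n$ defines a bilinear form on $H_n$. We will compute $\beta_4$ by comparing two residues of $\beta_6$.

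\subsection{Residues}
Each channel is represented by a unique subset $I\subset\{1,\dots,m\}$. If $I$ is connected in a rooted tree $T$, let $T|_I$ be the subtree on $I$, rooted at its vertex nearest to the root of $T$. Let $T/I$ be the rooted tree obtained by contracting $I$ to a vertex $*$.

\begin{prop}\label{residue}
The function $\beta_n(T,\bar T)$ has no pole along $s_I=0$ unless $I$ is connected in both $T$ and $\bar T$. In that case the residue is
\begin{equation*}
\beta_{|I|+1}(T|_I,\bar T|_I)\,\beta_{n-|I|+1}(T/I,\bar T/I),
\end{equation*}
where $s_{*j}=\sum_{i\in I}s_{ij}$ in the second factor.
\begin{proof}
We use (A3), eliminating $k_*$ from the first amplitude $A(I,*)$ and $k_n$ from the second. The contraction acts separately on the left and right variables, so consider the left. It substitutes for $\e_*$ in the second amplitude the vector
\begin{equation*}
\sum_{a\in I}\e_a\frac{\partial A(I,*)}{\partial y_{a*}}+\sum_{j\in I}k_j\frac{\partial A(I,*)}{\partial x_{*j}}.
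\end{equation*}
In a monomial of the second sum, every leg of $I$ has an arrow or a pair within $I$. Such a monomial contains a cycle or a pair not involving $n$, and cannot contribute to $\Gamma_T$.

A term of the first sum contributes only if all the arrows of $T$ from $I\setminus\{a\}$ end in $I$. Then $I$ is connected, $T|_I$ has root $a$, and the first amplitude supplies the coefficient of $\Gamma_{T|_I}$. In the second amplitude $x_{*j}$ becomes $x_{aj}$, $y_{*n}$ becomes $y_{an}$ and $x_{j*}$ becomes $\sum_{i\in I}x_{ji}$. So it supplies the coefficient of $\Gamma_{T/I}$.
\end{proof}
\end{prop}

For $n=4$ put $(s,t,u)=(s_{12},s_{23},s_{13})$ and $z_{ij}=z_i-z_j$. Using (\ref{exact}) we see that $H_4^*$ is spanned by the functional $h$ with
\begin{equation*}
h\Big(\frac{\rm vol}{z_{12}z_{23}}\Big)=s_{13},\qquad h\Big(\frac{\rm vol}{z_{23}z_{31}}\Big)=s_{12},\qquad h\Big(\frac{\rm vol}{z_{31}z_{12}}\Big)=s_{23}.
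\end{equation*}
Thus the value of $h$ on a path with ends $i,j$ is $\pm s_{ij}$.

\begin{prop}\label{betafour}
Let $D\ge15$. Then $\beta_4=-U\,h\otimes h/(stu)$, where $U=1+\sum_{j>0}\alpha^jU_j$ and $U_j$ is a symmetric polynomial of degree $j$ in $s,t,u$. Moreover $U=1$ when $s=0$.
\begin{proof}
As $H_4$ is a line, the formula defines $U$ as a series of rational functions. The degrees and the symmetry follow from (A1). For the path $T$ with middle vertex $2$ we have $\beta_4(T,T)=-Uu/(st)$. By Proposition \ref{residue} this has no pole along $u=0$, and it has residue $1$ along $s=0$. So $Uu$ has polynomial coefficients and $U=1$ when $s=0$. By symmetry $Us$ also has polynomial coefficients, and hence so does $U$.
\end{proof}
\end{prop}

We abbreviate $U(s,t,-s-t)$ to $U(s,t)$.

\subsection{An exact form at six points}
Now take $n=6$. We restrict the $s_{ij}$ to the subspace
\begin{equation}\label{locus}
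s_{45}=0,\qquad s_{4i}=s_{5i}=p_i,\qquad s_{ij}=\sigma_{ij}-p_i-p_j\qquad(i,j\in\{1,2,3\}),
\end{equation}
where $\sigma_{12}+\sigma_{13}+\sigma_{23}=0$. The choice is suggested by Varchenko's formula \cite{var} for the determinant of a matrix of hypergeometric integrals, in which $z_4,z_5$ are the variables of integration. Put
\begin{equation*}
\theta_i=\omega_{4i},\qquad\theta_i'=\omega_{5i},\qquad\langle i,j\rangle=\theta_i\theta_j'-\theta_j\theta_i',
\end{equation*}
where we omit the wedge sign.

\begin{prop}\label{sixform}
On the subspace (\ref{locus}), the form
\begin{equation*}
\sigma_{13}\,\omega_{12}\omega_{13}\langle1,2\rangle+\sigma_{23}\,\omega_{12}\omega_{23}\langle1,2\rangle
\end{equation*}
equals $\Omega\wedge\Theta$ for a form $\Theta\in\Lambda^3$ with constant coefficients.
\begin{proof}
Write $\theta=\sum p_i\theta_i$ and $\theta'=\sum p_i\theta_i'$, so that $\Omega=\theta+\theta'+\sum_{i<j\le3}s_{ij}\omega_{ij}$. Arnold's relation $\theta_j\theta_i=\omega_{ij}(\theta_i-\theta_j)$ and its primed version give
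\begin{equation*}
(\theta+\theta')\langle1,2\rangle=\sum_{l\neq1}p_l\,\omega_{1l}\big(\langle1,2\rangle-\langle l,2\rangle\big)+\sum_{l\neq2}p_l\,\omega_{2l}\big(\langle1,2\rangle-\langle1,l\rangle\big).
\end{equation*}
It follows that
\begin{eqnarray*}
-\Omega\,\omega_{12}\langle1,2\rangle&=&\omega_{12}\omega_{13}\big((s_{13}+p_3)\langle1,2\rangle-p_3\langle3,2\rangle\big)\\
&&+\;\omega_{12}\omega_{23}\big((s_{23}+p_3)\langle1,2\rangle-p_3\langle1,3\rangle\big).
\end{eqnarray*}
A product of three of the forms $\omega_{12},\omega_{13},\omega_{23}$ is zero. By Arnold's relation again, $\theta_i\theta_j$ and $\theta_i'\theta_j'$ are therefore annihilated by a product of two of them. Hence
\begin{eqnarray*}
\Omega\,\omega_{12}\omega_{13}(\theta_2'+\theta_2)&=&\omega_{12}\omega_{13}(\theta\theta_2'-\theta_2\theta')\;=\;\omega_{12}\omega_{13}\big(p_1\langle1,2\rangle+p_3\langle3,2\rangle\big),\\
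-\Omega\,\omega_{12}\omega_{23}(\theta_1'+\theta_1)&=&\omega_{12}\omega_{23}(\theta_1\theta'-\theta\theta_1')\;=\;\omega_{12}\omega_{23}\big(p_2\langle1,2\rangle+p_3\langle1,3\rangle\big).
\end{eqnarray*}
Adding the last three identities gives the result.
\end{proof}
\end{prop}

\begin{prop}\label{cocycle}
If $D\ge21$ then
\begin{equation}\label{coc}
U(p_1,p_3)\,U(p_1+p_3,p_2)=U(p_3,p_2)\,U(p_1,p_3+p_2).
\end{equation}
\begin{proof}
Let $\bar T$ be the chain with vertices in the order $1,4,3,5,2$, with any root, and put $b=\beta_6(\,\cdot\,,\bar T)$. By Proposition \ref{residue}, the poles of $b$ lie along the $s_I$ for which $I$ is an interval of this chain. On the subspace (\ref{locus}) these $s_I$ are
\begin{equation*}
p_1,\quad p_3,\quad p_3,\quad p_2,\quad\sigma_{13},\quad2p_3,\quad\sigma_{23},\quad p_1+p_3+\sigma_{13},\quad p_2+p_3+\sigma_{23}.
\end{equation*}
In particular $b$ can be restricted to the subspace. Propositions \ref{functional} and \ref{sixform} then give
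\begin{equation}\label{sum}
\sigma_{13}\,b\big(\omega_{12}\omega_{13}\langle1,2\rangle\big)+\sigma_{23}\,b\big(\omega_{12}\omega_{23}\langle1,2\rangle\big)=0.
\end{equation}
Take the $p_i$ generic and let the $\sigma_{ij}$ tend to zero. The only singular channels are $I=\{1,3,4\}$ with $s_I=\sigma_{13}$, and $J=\{2,3,5\}$ with $s_J=\sigma_{23}$.

The first form in (\ref{sum}) is a signed sum of the trees with edge sets
\begin{equation*}
T_1=\{12,13,14,25\},\qquad\{12,13,24,15\}.
\end{equation*}
The set $J$ is connected in neither, and $I$ is connected only in $T_1$. The second form is a signed sum of
\begin{equation*}
T_2=\{12,23,14,25\},\qquad\{12,23,24,15\}.
\end{equation*}
Here $I$ is connected in neither, and $J$ is connected only in $T_2$. So in the limit, (\ref{sum}) says that the residue of $\beta_6(T_1,\bar T)$ along $s_I=0$ and the residue of $\beta_6(T_2,\bar T)$ along $s_J=0$ agree up to sign.

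We evaluate these using Propositions \ref{residue} and \ref{betafour}. The paths $T_1|_I$ and $\bar T|_I$ have ends $\{3,4\}$ and $\{1,3\}$, so they contribute $\pm U(p_1,p_3)/s_{14}$. The paths $T_1/I$ and $\bar T/I$ have ends $\{*,5\}$ and $\{*,2\}$. As $s_{*5}=p_1+p_3$, they contribute $\pm U(p_1+p_3,p_2)/s_{25}$. The channel $J$ is treated in the same way, and the two residues are
\begin{equation*}
\pm\frac{U(p_1,p_3)\,U(p_1+p_3,p_2)}{p_1p_2},\qquad\pm\frac{U(p_3,p_2)\,U(p_1,p_3+p_2)}{p_1p_2}.
\end{equation*}
The signs do not depend on $\alpha$, and $U=1$ at $\alpha=0$. This proves (\ref{coc}).
\end{proof}
\end{prop}

\subsection{Classification}

\begin{thm}\label{main}
Let $S$ be a T-duality invariant effective action in dimension $D\ge21$, with cubic couplings $\lambda,\bar\lambda$. Then there are constants $c_3,c_5,c_7,\dots$ such that
\begin{equation*}
A_4=-\frac{K_\lambda\bar K_{\bar\lambda}}{stu}\,\exp\Big(\sum_{j=3,5,7,\dots}c_j\,\alpha^j\,(s^j+t^j+u^j)\Big).
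\end{equation*}
Here $K_\lambda$ is the unique element of $\Y_4(\lambda)$ with $c_{K_\lambda}=h$, so it depends on $S$ only through $\lambda$. If $\lambda=\bar\lambda=0$, then $A_4$ is the supergravity amplitude multiplied by the exponential factor.
\begin{proof}
Since $\beta_4\neq0$, Proposition \ref{inj} shows that $\Y_4(\lambda)$ and $\Y_4(\bar\lambda)$ map isomorphically to the line $H_4^*$. By (\ref{tensor}) and Proposition \ref{betafour} we have $A_4=-UK_\lambda\bar K_{\bar\lambda}/(stu)$. It remains to find $U$.

Let $G$ be the coefficient of $\alpha^j$ in $\log U$. It is a symmetric polynomial of degree $j$ in $s,t,u$, and $G(s,0)=0$. For $j=1$ this forces $G=0$, so let $j\ge2$. By (\ref{coc}),
\begin{equation*}
G(s,t)+G(s+t,p)=G(t,p)+G(s,t+p).
\end{equation*}
Write $\partial_tG(s,0)=\kappa s^{j-1}$. Differentiating in $p$ at $p=0$ gives $\partial_tG(s,t)=\kappa\big((s+t)^{j-1}-t^{j-1}\big)$, and so
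\begin{equation*}
G(s,t)=\frac\kappa j\big((s+t)^j-s^j-t^j\big).
\end{equation*}
By symmetry $G(s,-s)=G(s,0)=0$. If $j$ is even, this forces $\kappa=0$. If $j$ is odd, then $G$ is a multiple of $s^j+t^j+u^j$. This proves the formula.

When $\lambda=\bar\lambda=0$, the factor $K_0\bar K_0/(stu)$ does not depend on $\alpha$. Setting $\alpha=0$ identifies it, with its sign, as the supergravity amplitude.
\end{proof}
\end{thm}

\section{Relation to string theory}\label{strings}
The bounds on $D$ were used only to make the scalar products independent. The bound in Theorem \ref{main} covers the bosonic string, which has $D=26$.

Suppose instead that $S$ is given by one formula in all dimensions and is T-duality invariant in each, as is expected of the tree level action for $(g,B,\phi)$ defined by a sigma model. The coefficients of $A_n$ are then rational functions of $D$, regular for $D>2$. Properties (A1)--(A3) and Proposition \ref{split} are identities between these coefficients. They hold for all large $D$ and therefore for every $D>2$, and our arguments use nothing further about $A_n$. So for such an action Theorems \ref{double} and \ref{main} hold for all $n\ge4$ and all $D>2$, in particular for $D=10$.

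\begin{ex}
Let $\lambda=\bar\lambda=0$, as for the type II string. Then
\begin{equation*}
U=1+3c_3\,\alpha^3stu+\tfrac52c_5\,\alpha^5stu(s^2+t^2+u^2)+\tfrac92c_3^2\,\alpha^6(stu)^2+O(\alpha^7).
\end{equation*}
The first possible correction is the familiar $t_8t_8R^4$ term, in agreement with \cite{gar}, \cite{wul}. The coefficient of the $\nabla^6R^4$ term is determined by that of $R^4$. In order $\alpha^j$ the symmetric polynomials divisible by $stu$ form a space of dimension about $j/6$. T-duality leaves at most one coefficient undetermined when $j$ is odd, and none when $j$ is even.
\end{ex}

\begin{ex}
The bosonic string has $\lambda=\bar\lambda\neq0$, and the heterotic string has exactly one of $\lambda,\bar\lambda$ non-zero. These are the two parameters of \cite{mn}. Theorem \ref{main} shows that they can affect the four-point amplitude only through the factors $K_\lambda$ and $\bar K_{\bar\lambda}$. This explains, without reference to a worldsheet, why a factor of the same form multiplies the amplitude in all three theories.
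\end{ex}

We finish with what has not been proved. We have not constructed an action for each choice of the $c_j$. However T-duality invariance is a system of polynomial equations with rational coefficients in the couplings of $S$. Granting that string theory is a solution, any further relation among the $c_j$ for $\lambda=\bar\lambda=0$ would by (\ref{vs}) be an algebraic relation among the odd zeta values, and none is expected. For $n\ge5$ we have determined the dependence of $A_n$ on the polarizations, but not the matrix $C_{\pi\rho}$. The form (\ref{uform}) is also that of the abelianized Grothendieck--Teichm\"uller group \cite{dri}, which suggests that this group governs the remaining freedom. Finally, we have used only the $O(n,n)$ structure of $TM\oplus T^*M$. The corresponding question for the exceptional algebroids of \cite{bar} remains open.

\end{document}
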